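# Microscopic Proof of a Tunneling Pseudogap in a Two-Dimensional Electron Liquid in a Weak Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the zero-temperature spectral density of two-dimensional electrons with Coulomb interaction in an arbitrarily weak magnetic field. All Landau levels are retained, the interaction has any fixed strength, and nothing is assumed about the ground state. The spectral weight within energy $E$ of the Fermi level is at most $C\exp(-c\sqrt{E_t/E})$, where $E_t=\hbar\omega_c/2\nu$ and the constants depend on neither the filling factor $\nu$ nor the sample size. The bound holds for most realizations of a smooth perturbation that changes the field and the background density by a fraction of order $\nu^{-2}$ or less.

---

A perpendicular magnetic field suppresses low-bias tunneling into a two-dimensional electron system [1]. In strong fields the effect has been calculated for particular ground states, notably the composite-fermion liquid [2] and the Wigner crystal [3].

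Aleiner, Baranger and Glazman [4] predicted that the suppression persists at $\nu\gg1$. For an ideal charged fluid they found a gap of half-width

$$
E_0=E_t\ln\frac{\nu e^2}{\varepsilon\hbar v_F},\qquad E_t=\frac{m\omega_c^2}{4\pi n_e}=\frac{\hbar\omega_c}{2\nu}.
$$

This scale was recovered at weak coupling by integrating out the filled Landau levels in the random phase approximation and treating the upper level with Hartree–Fock states [5,6]. That level forms stripes or bubbles, with spectral peaks separated by a larger exchange energy [6]. The low-energy tail for stripes was then obtained from their collective modes [7]. Each of these calculations adopts a ground state and an approximate dynamics. Exact inequalities for a projected Landau level exclude a condensate if the compressibility is assumed finite [8], but they do not bound the tunneling spectrum.

Here we derive a pseudogap on the scale $E_t$ from the full many-electron Hamiltonian, together with a bound on the spectral weight inside it. The result, Eqs. (5) and (6), covers liquids, stripes and crystals alike, at any value of the gas parameter $r_s$. It does not contain the logarithmic factor in $E_0$, and it applies to most members of a family of very nearly homogeneous samples rather than to each one.

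***Qualitative Discussion—*** We begin with an estimate that is not part of the proof. To enter with energy $E$, an electron must spread its charge over a distance $L\sim e^2/E$ [9]. (From now on $\varepsilon$ is absorbed in $e^2$.) Consider the number $Q$ of guiding centers within this distance. It combines the charge with the circulation of the current, and in an ideal fluid Kelvin's theorem prevents it from spreading. This is why the vortex of Ref. [4] is stable.

In the real system $Q$ is only nearly conserved. The unitary operator $e^{itQ}$ rotates concentric rings of the liquid through different angles, producing a shear strain $\hbar t/m\omega_cL^2$. The shear modulus should not exceed the energy density, $\sim n_eE_F$ at fixed $r_s$. The energy cost is therefore at most $Dt^2$, with

$$
D\sim n_eE_F\left(\frac{\hbar}{m\omega_cL}\right)^2 .
$$

Changing $Q$ costs the charging energy $(e^2/L)\,\delta Q^2$. Thus $Q$ and $t$ form an oscillator, and the probability of the fluctuation $\delta Q=1$ needed to accommodate the electron is $e^{-S}$ with

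$$
S\gtrsim\sqrt{e^2/LD}\sim\sqrt{E_t/E}.
$$

In a harmonic crystal this oscillator is the magnetophonon [3], and the estimate is attained. We therefore expect that a bound valid for all ground states cannot have a better power of $E$ or of the field.

Two points require proof. The energy density must be bounded locally in every low-lying state, despite the long range of the interaction. Also, the region must not sit at a degeneracy between two values of $Q$, where the Coulomb blockade is lifted. Such degeneracies do occur, for instance when the chemical potential is at the edge of an integer Hall gap. A weak random perturbation makes them improbable.

***Electron Liquid Model—*** We set $\hbar=m=n_e=1$, so that $\omega_c=B=2\pi/\nu$, $E_t=B^2/4\pi$, and $e^2$ is proportional to $r_s$. We assume $\nu\ge1$. The letters $c$ and $C$ denote positive constants that depend on $e^2$ but not on $B$ or the sample size.

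Spinless electrons move on a square torus of side $\Lambda$ carrying an integer number of flux quanta. The Hamiltonian acts in Fock space:

$$
H=\sum_i\frac{\pi_i^2}{2}+\frac12\iint_{x\ne y}v(x-y)\,\delta n(x)\,\delta n(y). \tag{1}
$$

Here $[\pi_x,\pi_y]=iB$, $n(x)=\sum_i\delta(x-r_i)$ and $\delta n=n-1$. The periodic Coulomb potential has $\hat v(q)=2\pi e^2/|q|$. For its zero mode we take $2\pi e^2/\kappa$ with $\kappa=1/(10\Lambda)$, which gives the sample a charging energy of order $e^2/\Lambda$. On the unit cell, $v(r)-e^2/|r|$ is then $e^2/\Lambda$ times a fixed analytic function of $r/\Lambda$. A chemical potential would only shift the uniform background and is omitted.

Fix a smooth function $\theta$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Let $L_k=2^kC_0/B^2$ for $k=1,2,\dots$, as long as $L_k\le\Lambda/100$. The length $L_1$ is of the order of the vortex size of Ref. [4]. With $\nabla^\perp=(-\partial_y,\partial_x)$, define

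$$
Q_k=\sum_i\big[\theta_k(r_i)+u_k(r_i)\cdot\pi_i\big],\qquad \theta_k(r)=\theta(|r|/L_k),\qquad u_k=\frac{\nabla^\perp\theta_k}{B},
$$

$$
H_z=H-\sum_kz_kQ_k. \tag{2}
$$

The fields $u_k$ occupy disjoint annuli. Completing the square replaces $\pi$ by $\tilde\pi=\pi-\sum z_ku_k$ and adds a one-particle potential $-U$, where $U=\sum(z_k\theta_k+z_k^2u_k^2/2)$. Up to a constant, $H_z$ thus describes an ordinary Coulomb gas in the field $\tilde B=B+\sum z_k\Delta\theta_k/B$ with background density $n_b=1+v^{-1}U$.

A smooth bump $f$ of unit height and radius $L$ obeys $|v^{-1}f|\le CL^{-1}(1+|r|/L)^{-3}$, by Eq. (12) below. Summing over $k$, we find for $|z_k|\le\eta\le2$

$$
\Big|\frac{\tilde B}{B}-1\Big|\le\frac{C\eta}{B^2(|r|+L_1)^2},\qquad |n_b-1|\le\frac{C\eta}{|r|+L_1}. \tag{3}
$$

Both quantities are $O(\eta/\nu^2)$. We choose $C_0=C_0(e^2)$ so large that they are below $1/2$, that $|u_k|\le1$, and that $L_1$ exceeds the fixed microscopic lengths introduced later.

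Let $\mathcal E$ be the lowest eigenvalue of $H_z$, let $\Psi_0$ be any ground state, and let $\Pi_E$ project on energies up to $\mathcal E+E$. Let $\psi^\dagger$ create an electron in any normalized orbital supported in $|r|\le L_1$. The integrated spectral density of this orbital is

$$
W(E)=\int_{-E}^{E}\frac{d\omega}{2\pi}A(\omega)=\|\Pi_E\psi^\dagger\Psi_0\|^2+\|\Pi_E\psi\Psi_0\|^2\le1. \tag{4}
$$

**Theorem.** *Let $0<\eta,\gamma\le1$, and let the $z_k$ be independent and uniform on $[-\eta,\eta]$. For each $E\ge e^2/\Lambda$, with probability at least $1-\gamma$,*

$$
W(E)\le C\exp\Big(-c\,\gamma\eta\sqrt{E_t/E}\Big). \tag{5}
$$

*Moreover, with probability at least $1-\gamma$, for all $E\ge e^2/\Lambda$ simultaneously,*

$$
W(E)\le C\exp\Big(-\frac{c\,\gamma\eta\sqrt{E_t/E}}{\ln^2(2+E_t/E)}\Big). \tag{6}
$$

*The constants depend only on $r_s$.*

***Tunneling Formalism—*** Fix $k$ and write $Q=Q_k$, $L=L_k$ and

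$$
\mathcal H=H_z-\mathcal E+1\ge1 .
$$

The theorem follows from two estimates, proved below for all $|z_j|\le2$.

The *shear estimate* states that, for each particle number, $H_z(t)=e^{-itQ}H_ze^{itQ}$ extends to an analytic family of closed sectorial forms with a common domain in $|t|<t_0=cBL^2$. Furthermore, for real $|s|<t_0$,

$$
\mathrm{Re}\,H_z(is)\ge H_z-Ds^2\,\mathcal H,\qquad D=\frac{C}{B^2L^2}. \tag{7}
$$

The *charging estimate* states that in every ground state

$$
\Big|\langle Q\rangle-\int\theta_k\Big|\le CL. \tag{8}
$$

We use a standard result of Combes–Thomas theory [10]. If such a family has compact resolvent, each eigenvector $\Psi$ of $H_z$ lies in the domain of $e^{sQ}$ for $|s|<t_0$, and $e^{sQ}\Psi$ is an eigenvector of $H_z(is)$ with the same eigenvalue. Our use of this imaginary rotation is in the spirit of McBryan and Spencer [11].

In the disc $|r|\le L_1$ we have $\theta_k=1$ and $u_k=0$. Hence $[Q,\psi^\dagger]=\psi^\dagger$, and

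$$
\|\Pi_E\psi^\dagger\Pi_E\|\le e^{-s}M_+(s)M_-(s),\qquad M_\pm(s)=\|e^{\pm sQ}\Pi_E\|. \tag{9}
$$

The range of $\Pi_E$ is finite dimensional. Let $\Psi$ be a unit vector in it that attains $M_+(s)$, and put $\chi=e^{sQ}\Psi/M_+$. Maximality gives $\langle e^{sQ}\Psi|e^{sQ}\Psi'\rangle=M_+^2\langle\Psi|\Psi'\rangle$ for every $\Psi'$ in the range. Taking $\Psi'=H_z\Psi$ yields

$$
\langle\chi|H_z(is)|\chi\rangle=\langle\Psi|H_z|\Psi\rangle\le\mathcal E+E .
$$

If $Ds^2\le1/2$, Eq. (7) then implies $\langle H_z-\mathcal E\rangle_\chi\le2(E+Ds^2)$.

Regard $\mathcal E$ as a function of $z_k$ alone. For $0<\lambda\le1$ we have $H_z-\lambda Q\ge\mathcal E(z_k+\lambda)$. The function $M_+$ is locally Lipschitz, and almost everywhere

$$
\frac{d\ln M_+}{ds}=\langle Q\rangle_\chi\le\frac{\mathcal E(z_k)-\mathcal E(z_k+\lambda)+2(E+Ds^2)}{\lambda}.
$$

The same bound holds for $M_-$ with $\mathcal E(z_k-\lambda)$. Integrating from $M_\pm(0)=1$, we obtain

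$$
\|\Pi_E\psi^\dagger\Pi_E\|\le\exp\Big[-s\Big(1-\frac{\Delta_\lambda+4E+4Ds^2}{\lambda}\Big)\Big], \tag{10}
$$

where $\Delta_\lambda=2\mathcal E(z_k)-\mathcal E(z_k+\lambda)-\mathcal E(z_k-\lambda)$.

The function $\mathcal E$ is concave with slope $-\langle Q\rangle$. By Eq. (8), the positive measure $-\mathcal E''$ has mass at most $CL$ on $(-2,2)$. Since

$$
\Delta_\lambda=\int(\lambda-|z_k-z'|)_+\,[-\mathcal E''](dz'),
$$

the average of $\Delta_\lambda\ge0$ over $z_k$ is at most $C\lambda^2L/\eta$. Choose $\lambda=c\gamma\eta/L$. By Markov's inequality, $\Delta_\lambda\le\lambda/4$ with probability at least $1-\gamma$.

Now take $E\le\lambda/32$ and $Ds^2=\lambda/32$, so that $s=cBL\sqrt\lambda<t_0$. The right side of Eq. (10) is then at most $e^{-s/2}$. Since $W\le2\|\Pi_E\psi^\dagger\Pi_E\|^2$, with probability at least $1-\gamma$

$$
W(E)\le2\exp\big(-cB\sqrt{\gamma\eta L_k}\big)\quad\text{for all }E\le c_1\gamma\eta/L_k. \tag{11}
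$$

We may assume $c_1\le e^2/100$. Given $E\ge e^2/\Lambda$, take the largest integer $k$ that satisfies the condition in Eq. (11). Then $c_1\gamma\eta/2E\le L_k\le\Lambda/100$, and Eq. (5) follows. If no $k\ge1$ qualifies, the exponent in Eq. (5) is bounded and $W\le1$ suffices.

For Eq. (6), apply Eq. (11) at every scale with $\gamma$ replaced by $\gamma/2k^2$. The failure probabilities add up to less than $\gamma$. Successive energy thresholds differ by at most a factor of 8, and the largest admissible $k$ is at most $C\ln(2+E_t/E)$. This gives Eq. (6).

It remains to prove Eqs. (7) and (8).

***Local Stability of the Liquid—*** We first show that a large local density, kinetic energy or potential requires a large excitation energy. We combine particle insertion and removal with a maximum principle, a tool familiar from classical Coulomb gases [12].

The inverse of the interaction is

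$$
2\pi e^2(v^{-1}f)(x)=\kappa f(x)+\int J(x-y)[f(x)-f(y)]\,d^2y, \tag{12}
$$

where $J(r)=\sum_{j\in\mathbb Z^2}(2\pi|r+\Lambda j|^3)^{-1}-\kappa/\Lambda^2>0$. Thus $v^{-1}f\ge0$ at a positive global maximum of $f$, and $v^{-1}f\le0$ at a negative global minimum.

Let $P_h$ be the kernel of $\exp(-2\pi e^2hv^{-1})$. It equals the periodized Poisson kernel minus $(1-e^{-\kappa h})/\Lambda^2$. It is positive, has mass at most 1, and for $h\le\Lambda/10$ lies within absolute constant factors of $h(h^2+r^2)^{-3/2}$. The smoothed interaction $v_h=P_h*v$ satisfies

$$
v-v_h=2\pi e^2\int_0^hP_{h'}\,dh'\ge0,\qquad 0<v_h\le C/h\quad(h\le\Lambda/10).
$$

In particular $v$ has a positive minimum. At fixed $\Lambda$ the energy therefore grows at least quadratically with the particle number, and all ground states used below exist. We take them to have definite particle number.

Let $a$ be a small absolute constant, and let $g$ be the square of a normalized smooth radial function supported in $|r|\le a$. Define

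$$
\phi=v*(n-n_b),\quad \phi_h=P_h*\phi,\quad \bar\phi=g*\phi,\quad N=w*n,\quad w(r)=(1+|r|)^{-3}.
$$

For $h=a$ or $2a$ we have $|g*v-v_h|\le Cw$. Hence in every configuration

$$
\phi\ge\phi_h-C,\qquad |\bar\phi-\phi_h|\le C(1+N). \tag{13}
$$

Let $T(x)$ be the kinetic energy $\frac12\sum_i|\tilde\pi_i\Psi|^2$ restricted to $|r_i-x|\le2$, and let $I(x)$ be the mutual repulsion of the electrons in that disc. We claim that, as quadratic forms and for all $x$,

$$
T(x)+I(x)+N(x)^2+\bar\phi(x)^2\le C\,\mathcal H. \tag{14}
$$

The proof has four steps. It uses the localization identities [13]

$$
H'=\sum_j\Big(F_jH'F_j-\tfrac12|\nabla F_j|^2\Big),\qquad \langle F\Psi|H'-E'|F\Psi\rangle=\tfrac12\langle|\nabla F|^2\rangle_\Psi. \tag{15}
$$

Here $H'$ is $H_z$ plus a potential, the $F$'s are real functions of the coordinates, $\sum F_j^2=1$, and $H'\Psi=E'\Psi$.

(i) *Negative potential.* For integer $Z\ge0$, let $b_-(Z)$ be the smallest number such that $H_z+Z\phi_a(x)\ge\mathcal E-b_-(Z)$ for all $x$. For $Z\ge1$ let the bound be attained at $x_0$ in the state $\Psi$, and suppose $b_-(Z)>0$.

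Then $\langle\phi_a(x)\rangle_\Psi$ has a negative global minimum at $x_0$. The maximum principle gives

$$
\langle P_a*n(x_0)\rangle\le P_a*n_b(x_0)\le2 .
$$

Hence $\langle N(x_0)\rangle\le C$. If $a$ is small enough, the mean number of electrons within $2a$ of $x_0$ is also at most $1/2$.

Let $F=\prod_if(r_i)$, where $f$ rises smoothly from 0 at distance $a$ from $x_0$ to 1 at distance $2a$. Then $\|F\Psi\|^2\ge1/2$. By Eq. (15), passing to the normalized state $F\Psi$ raises $\langle H_z+Z\phi_a(x_0)\rangle$ by at most $C$.

Now add an electron with density $g(r-x_0)$ and bounded kinetic energy in the emptied disc. There is no exchange term, because the supports are disjoint. The mean of $H_z$ increases by at most $\langle\bar\phi(x_0)\rangle+C$, which is at most $\langle\phi_a(x_0)\rangle+C$ by Eq. (13). The mean of $\phi_a(x_0)$ increases by at most $C$. Using this trial state for $H_z+(Z-1)\phi_a(x_0)$ gives

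$$
b_-(Z)\le b_-(Z-1)+CZ .
$$

Since $b_-(0)=0$, we conclude that $b_-(Z)\le CZ^2$.

(ii) *From linear to quadratic bounds.* Let $Y$ be $-\phi_a(x)$ or $\bar\phi(x)$. Its gradient in the electron coordinates obeys $|\nabla Y|^2\le CN(x)$. Suppose that $ZY\le\mathcal H+C_1Z^2$ for $Z=1,2,4,\dots$.

Take a partition of unity in the variable $Y$ with bounded derivatives, subordinate to the intervals $[2C_1Z,8C_1Z]$ and $(-\infty,4C_1]$. On the former, $ZY-C_1Z^2\ge Y^2/16C_1$. On the latter we use $\mathcal H\ge1$. Equation (15) gives

$$
Y_+^2\le C[\mathcal H+N(x)], \tag{16}
$$

where $Y_\pm=\max(\pm Y,0)$. By step (i) this applies to $Y=-\phi_a$. The Schwarz inequality and $w*w\le Cw$ then show that $S=w*(\phi_a)_-$ obeys

$$
S(x)^2\le C[\mathcal H+N(x)]. \tag{17}
$$

(iii) *Density and kinetic energy.* Choose a smooth $\alpha(r)$ equal to $\pi/2$ within distance 2 of $x$ and to 0 beyond distance 3. In an arbitrary state, remove each electron with probability $p_i=\sin^2\alpha(r_i)$. Precisely, second-quantize the isometry $f\mapsto(f\cos\alpha,f\sin\alpha)$ and trace out the second component. The remaining state has energy at least $\mathcal E$. With Eq. (15) for the kinetic term, this reads

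$$
H_z-\mathcal E\ge T(x)-CN(x)+\sum_ip_i\phi^{(i)}-I_p .
$$

Here $I_p=\sum_{i<j}p_ip_jv(r_i-r_j)$, and $\phi^{(i)}$ is the potential at $r_i$ of the background and the other electrons.

Fix $h>a$ so large that $v_h\le v/4$ at distances up to 6. We have

$$
\phi^{(i)}\ge\phi_h(r_i)-C+\sum_{j\ne i}(v-v_h)(r_i-r_j),
$$

and $\phi_h=P_{h-a}*\phi_a\ge-CS(x)$ on the support of $\alpha$. With $N_p(x)=\sum_ip_i$, it follows that

$$
\sum_ip_i\phi^{(i)}\ge\tfrac32I_p-CN_p(1+S).
$$

Also $I_p\ge c(N_p^2-N_p)$ and $N_p\le CN$. Bound $N_pS$ by a small multiple of $N_p^2$ plus $CS^2$, and use Eq. (17). The result is

$$
T+I+N_p^2\le C(\mathcal H+N).
$$

Because $N\le Cw*N_p$, averaging over $x$ gives $N^2\le C(\mathcal H+N)$, and so $N^2\le C\mathcal H$. This proves Eq. (14) for the first three terms. It also gives $S^2\le C\mathcal H$ and, by Eq. (13), $\bar\phi_-^2\le C\mathcal H$.

(iv) *Positive potential.* For real $Z\ge1$, let $b(Z)$ be the smallest number such that $H_z-Z\bar\phi(x)\ge\mathcal E-b(Z)$ for all $x$. At fixed $\Lambda$, $\mu=\sup_Zb(Z)_+/Z^2$ is finite. We show that $\mu\le C$.

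Suppose $b(Z)>0$, with the bound attained at $x_0$ by an eigenstate $\Psi$ of $H'=H_z-Z\bar\phi(x_0)$. The maximum principle now gives $\langle g*n(x_0)\rangle\ge1/2$.

For $|y-x_0|\le2a$ we have $P_a(\cdot-y)\ge c_2P_a(\cdot-x_0)$ with $0<c_2<1$. Since $\phi_{2a}=P_a*\phi_a$, this implies $\phi_{2a}(y)\ge c_2\phi_{2a}(x_0)-CS(x_0)$. By Eq. (13) and step (iii),

$$
\phi(y)\ge c_2\bar\phi(x_0)-C[1+N(x_0)+S(x_0)]\ge c_2\bar\phi(x_0)-\frac{c_2}{Z}\mathcal H-CZ .
$$

Consider wave functions with $|r_1-x_0|\le2a$ that are antisymmetric in the other electrons. Drop the kinetic energy of electron 1, bound its contribution to $Z\bar\phi(x_0)$ by $CZ$, and apply the last inequality to the others at $y=r_1$. On such functions,

$$
H'\ge\mathcal E-(1-c_2/Z)\,b(Z)-CZ .
$$

Apply this to $\zeta(r_1)\Psi$, where $\zeta$ is smooth, equals 1 within $a$ of $x_0$, and vanishes beyond $2a$. The second identity in Eq. (15), summed over the choice of electron, gives

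$$
\Big[\frac{c_2b(Z)}{Z}-CZ\Big]\Big\langle\sum_i\zeta(r_i)^2\Big\rangle\le C\langle N(x_0)\rangle\le C\langle\mathcal H\rangle^{1/2}.
$$

The average on the left is at least $c$, because $\langle g*n(x_0)\rangle\ge1/2$. Testing the definition of $b(2Z)$ on $\Psi$ gives

$$
\langle\mathcal H\rangle\le1+b(2Z)-2b(Z)\le(1+4\mu)Z^2 .
$$

Therefore $\mu\le C+C\sqrt{1+4\mu}$, so $\mu\le C$. Step (ii) now yields $\bar\phi_+^2\le C\mathcal H$, which completes the proof of Eq. (14).

***Density Fluctuations—*** Let $f$ be supported in a disc of radius $R$, with $1\le R\le\Lambda/4$ and $|\nabla^jf|\le R^{-j}$ for $j\le2$. We have the identity

$$
\int f\,\delta n=\int(v^{-1}f)\,\bar\phi+\int(f-g*f)(n-n_b)+\int f\,(n_b-1).
$$

Equation (12) gives $\int|v^{-1}f|\le CR$, and $|f-g*f|\le CR^{-2}$. The last integral is at most $CR$ in modulus, by Eq. (3). The Schwarz inequality and Eq. (14) therefore give

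$$
\Big|\int f\,\delta n\Big|^2\le CR^2\,\mathcal H. \tag{18}
$$

We also need a two-particle version. Its classical counterparts are the commutator estimates of Ref. [14]. Let $G(x,y)$ be a symmetric complex kernel that vanishes when both $|x|,|y|\ge2L$. Suppose that

$$
|\partial_x^\alpha\partial_y^\beta G|\le C_{\alpha\beta}\times
\begin{cases}
|x-y|^{-1-|\alpha|-|\beta|}, & |x|,|y|\le10L,\\
L^{1-|\alpha|}\,|y|^{-2-|\beta|}, & |x|\le2L,\ |y|\ge4L.
\end{cases} \tag{19}
$$

Then in any state

$$
\Big|\Big\langle\iint_{x\ne y}G\,\delta n\,\delta n\Big\rangle\Big|\le CL^2\langle\mathcal H\rangle. \tag{20}
$$

To prove this, first cut out the part of $G$ with $|x-y|\le2$ by a smooth function. Its contribution is bounded by $C\int_{|x|\le3L}(I+N+1)$, and Eq. (14) applies.

Split the rest by a smooth partition of unity into pieces supported on products of discs of radii $R_1,R_2$ and smooth on those scales. Expand a piece of height $G_0$ in a Fourier series on a slightly larger box and multiply by cutoffs. This expresses it as a sum of products $f_1(x)f_2(y)$ of functions admissible in Eq. (18), with coefficients of total modulus at most $CG_0$. The piece therefore contributes at most $CG_0R_1R_2\langle\mathcal H\rangle$.

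There are two kinds of pieces:

- For each dyadic separation $1\lesssim R\lesssim L$ there are $O(L^2/R^2)$ pieces with $R_1\sim R_2\sim R$ and $G_0\sim1/R$.
- For each dyadic $R\gtrsim L$ there are $O(1)$ pieces with $R_1\sim L$, $R_2\sim R$ and $G_0\sim L/R^2$.

In both cases scale $R$ contributes at most $CL^2\langle\mathcal H\rangle/R$. The sum over scales converges, which proves Eq. (20).

***Sheared Liquid—*** We can now prove Eq. (7). In the symmetric gauge about the origin, the one-particle operator in $Q$ is

$$
\theta_k-\frac{r\theta_k'}{2}+\Omega(r)\,l,\qquad \Omega=\frac{\theta_k'}{Br},
$$

where $l$ is the angular momentum. All the $Q_j$ therefore commute, and $H_z(t)-H_z=H(t)-H$.

Conjugation by $e^{itQ}$ leaves $\pi_\varphi=l/r-Br/2$ unchanged, and direct differentiation gives

$$
\pi_r\to\pi_r+t\sigma\pi_\varphi,\qquad \sigma=r\Omega'.
$$

The gradient of $\theta_k$ has cancelled against the Lorentz force. This cancellation is the operator form of Kelvin's theorem.

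Both $\Omega$ and $\sigma$ vanish for $r\ge2L$ and are bounded by $C/BL^2$. Take $t_0=cBL^2$ so small that $|t\Omega|$ and $|t\sigma|$ are small for complex $|t|\le t_0$. The change in kinetic energy is a polynomial in $t$, bounded by a small multiple of the kinetic energy within $r\le2L$. Since $|\pi-\tilde\pi|\le2$, Eq. (14) bounds it by $CL^2\langle\mathcal H\rangle$.

The positions transform by the map $\Phi_t$ that rotates $x$ through the angle $-t\Omega(|x|)$. For real $t$ this map preserves area, and hence the uniform background. The Coulomb energy therefore changes by $\frac12\iint_{x\ne y}G_t\,\delta n\,\delta n$, with

$$
G_t(x,y)=v(\Phi_tx-\Phi_ty)-v(x-y).
$$

For complex $|t|\le t_0$, the displacement $d(x)=\Phi_tx-x$ is supported in $|x|\le2L$, obeys $|\partial^\alpha d|\le C_\alpha L^{1-|\alpha|}$, and has a small Lipschitz constant. Thus $(\Phi_tx-\Phi_ty)^2/(x-y)^2$ stays close to 1. It follows that $G_t$ is analytic in $t$ and satisfies Eq. (19).

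In two dimensions $1/|r|$ has form bound zero relative to the kinetic energy. So $H_z(t)$ is an analytic family of the required kind, with compact resolvent at each particle number. By Eq. (20), in any state the function $F(t)=\langle H_z(t)-H_z\rangle$ obeys $|F|\le CL^2\langle\mathcal H\rangle$ for $|t|<t_0$.

The even part of $F$ has a double zero at the origin, and at $t=is$ it equals $\mathrm{Re}\,F(is)$. The Schwarz lemma gives

$$
|\mathrm{Re}\,F(is)|\le CL^2(s/t_0)^2\langle\mathcal H\rangle,
$$

which is Eq. (7).

***Charging of the Liquid—*** To prove Eq. (8), write

$$
Q-\int\theta_k=\int\theta_k\,\delta n+z_k\sum_iu_k(r_i)^2+\sum_iu_k(r_i)\cdot\tilde\pi_i .
$$

In a ground state $\langle\mathcal H\rangle=1$. The mean of the first term is $O(L)$ by Eq. (18), and that of the second is $O(B^{-2})$ by Eq. (14).

The last term is a circulating current, which we bound by the balance of forces. Let $\xi=\nabla\theta_k/(B\tilde B)$, so that $|\partial^\alpha\xi|\le C_\alpha B^{-2}L^{-1-|\alpha|}$. The ground-state energy is stationary under the flow generated by $\frac12\sum_i(\xi\cdot\tilde\pi_i+\tilde\pi_i\cdot\xi)$. This gives the virial identity

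$$
\Big\langle\sum_iu_k\cdot\tilde\pi_i\Big\rangle
=\mathrm{Re}\Big\langle\sum_i\Big[-\tilde\pi_a(\partial_a\xi_b)\tilde\pi_b+\tfrac14\Delta\,\mathrm{div}\,\xi-\xi\cdot\nabla U\Big]_i+\sum_{i<j}\Gamma(r_i,r_j)\Big\rangle,
$$

where $\Gamma(x,y)=[\xi(x)-\xi(y)]\cdot\nabla v(x-y)$. The left side comes from the Lorentz force.

The coefficients of the one-particle terms are at most $C/B^2L^2$ and are supported in $r\le2L$. By Eq. (14), these terms contribute $O(B^{-2})$.

For the pair term, insert $n=1+\delta n$ and use $v*\delta n=\phi+U$:

$$
\sum_{i<j}\Gamma(r_i,r_j)=\frac12\iint_{x\ne y}\Gamma\,\delta n\,\delta n-\int\phi\,\mathrm{div}\,\xi+\int\xi\cdot\nabla U .
$$

The kernel $B^2L^2\Gamma$ satisfies Eq. (19), so the first term has mean $O(B^{-2})$. The function $v-g*v$ is integrable with an $r^{-3}$ tail, so Eq. (14) gives $\int_{r\le2L}\langle|\phi|\rangle\le CL^2$. The other two terms are therefore also $O(B^{-2})$.

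Since $B^{-2}\le CL$, Eq. (8) follows. This completes the proof of the theorem.

In conclusion, an arbitrarily weak magnetic field opens a tunneling pseudogap in the two-dimensional Coulomb gas, on an energy scale at least of order $\hbar\omega_c/\nu$, at any interaction strength and in any phase. At fixed $\gamma$ and $\eta$, the weight below $E_t/\ln^4\nu$ is smaller than any power of $1/\nu$, whereas a Fermi liquid would have a weight of order $\nu^{-2}/\ln^4\nu$ there. The proof uses only that $\psi^\dagger$ is bounded and adds one unit of charge inside the disc $r\le L_1$. The same bound thus holds for an electron dressed by any cloud of that size. Finite temperature, impurity scattering, and a microscopic proof of the logarithmic factor of Ref. [4] are not treated here.

---

[1] R. C. Ashoori, J. A. Lebens, N. P. Bigelow, and R. H. Silsbee, Phys. Rev. Lett. **64**, 681 (1990); J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, *ibid.* **69**, 3804 (1992).

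[2] S. He, P. M. Platzman, and B. I. Halperin, Phys. Rev. Lett. **71**, 777 (1993).

[3] P. Johansson and J. M. Kinaret, Phys. Rev. Lett. **71**, 1435 (1993).

[4] I. L. Aleiner, H. U. Baranger, and L. I. Glazman, Phys. Rev. Lett. **74**, 3435 (1995), cond-mat/9408033.

[5] I. L. Aleiner and L. I. Glazman, Phys. Rev. B **52**, 11296 (1995), cond-mat/9505026.

[6] M. M. Fogler, A. A. Koulakov, and B. I. Shklovskii, Phys. Rev. B **54**, 1853 (1996), cond-mat/9601110.

[7] A. Lopatnikova, S. H. Simon, B. I. Halperin, and X.-G. Wen, cond-mat/0105079; M. M. Fogler, cond-mat/0111001.

[8] L. Pitaevskii and S. Stringari, Phys. Rev. B **47**, 10915 (1993); L. Spodyneiko, arXiv:2304.09927.

[9] For the charge-spreading picture, see also L. S. Levitov and A. V. Shytov, JETP Lett. **66**, 214 (1997).

[10] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic, 1978), Secs. XIII.10–11, in particular O'Connor's lemma. For complex distortions of Coulomb systems, see W. Hunziker, Ann. Inst. H. Poincaré A **45**, 339 (1986).

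[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[12] M. Lewin, arXiv:2202.09240, which includes an argument of Lieb; E. Thoma, arXiv:2501.02733. For classical local laws, see S. Armstrong and S. Serfaty, arXiv:1906.09848; L. Peilen and S. Serfaty, arXiv:2511.18623.

[13] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[14] M. Rosenzweig and S. Serfaty, arXiv:2407.15650.
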